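\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the quasipolynomial Ramsey bound\\ for iterated bicones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
He, Nie, Post and Verstra\"ete proved that the iterated bicone $H_t$, a 3-graph on $3t$ vertices, has off-diagonal Ramsey number $r(H_t,n)\le n^{O(\log^{2t-3}n)}$ for every $t\ge2$. This gave the first 3-graphs whose off-diagonal Ramsey numbers lie strictly between polynomial and exponential. We derive the same bound from one recurrence, which is proved by a single counting argument.
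\end{abstract}

\section{Introduction}

For 3-uniform hypergraphs (3-graphs) $F$ and $F'$, write $r(F,F')$ for the least $N$ such that each 3-graph on $N$ vertices contains $F$ or has $F'$ in its complement. When $F'$ is complete on $n$ vertices, so that the second outcome is an independent set of size $n$, we write $r(F,n)$. Logarithms are to base $2$, and implied constants may depend on $F$.

Erd\H{o}s and Rado~\cite{ER} showed that $r(F,n)\le 2^{n^{O(1)}}$ for every $F$. Erd\H{o}s and Hajnal~\cite{EH72} showed that $r(F,n)\le n^{O(1)}$ when $F$ is \emph{iterated tripartite}. This means that $F$ has at most one vertex, or that $V(F)$ splits into three proper, possibly empty, subsets, each inducing an iterated tripartite 3-graph, with every edge lying inside one subset or meeting all three. The converse, conjectured in~\cite{CFG}, was recently proved by Gishboliner, Hajebi and Li~\cite{GHL}.

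The first examples of intermediate growth were found by He, Nie, Post and Verstra\"ete~\cite{HNPV}. They are the \emph{iterated bicones} $H_2\subseteq H_3\subseteq\cdots$, which we define in Section~\ref{sec:proof}. The purpose of this note is to give a short proof of their main theorem.

\begin{thm}[Theorem 1.1 in \cite{HNPV}]\label{thm:main}
For each fixed $t\ge 2$,
\[
r(H_t,n)\le n^{O(\log^{2t-3}n)}.
\]
\end{thm}

That these numbers are superpolynomial is a consequence of earlier work, which plays no part in the proof of Theorem~\ref{thm:main}. Call two edges adjacent if they share two vertices. The connected components of this relation are the \emph{tight components}.

\begin{thm}[Theorem 1.3 in \cite{CFG}]\label{thm:lower}
Every 3-graph $F$ that has at most two tight components and is not iterated tripartite satisfies $r(F,n)\ge n^{\Omega(\log n)}$.
\end{thm}

As observed in~\cite{HNPV}, this applies to $H_2$. Hence $r(H_2,n)=n^{\Theta(\log n)}$, and $r(H_t,n)=n^{\log^{\Theta(1)}n}$ for all $t\ge2$.

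Our argument also covers the second upper bound of~\cite{HNPV}. Call two disjoint vertex sets $X,Y$ \emph{separated} if no edge contained in $X\cup Y$ meets both of them. Let $B_n$ be the complete bipartite 3-graph with two parts of size $n$, so that a copy of $B_n$ in the complement is a separated pair of $n$-sets. The bound $r(H_t,B_n)\le n^{O(\log^{2t-4}n)}$ of~\cite{HNPV} was improved by Conlon, He, Nie and Post, and we obtain the improved form.

\begin{thm}[\cite{CHNP}]\label{thm:bn}
For each fixed $t\ge2$, we have $r(H_t,B_n)\le n^{O(1)}$.
\end{thm}

The proof of Theorem~\ref{thm:main} in~\cite{HNPV} looks for pairs of large sets with ever smaller bicones across them. Each round builds a binary tree of nested pairs. If one of the pairs is dense, a minimum degree argument in a link produces a better pair, and if all are sparse, a random transversal of the leaves is independent. Conlon, He, Nie and Post~\cite{CHNP} obtain quasipolynomial bounds for a broad class of ``forward-doubleable'' 3-graphs by means of quasi-dense pairs, an analogue of lower-regular pairs.\footnote{Our account of the methods of~\cite{CHNP} is based on the outline in its introduction.}

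We never measure the density of a pair, and so need no tree, transversal or division into dense and sparse cases. The point is to take a Ramsey statement as the induction hypothesis. It applies to every large vertex set, so it supplies many copies of the structure built so far. In one of these copies, each of two prescribed vertices has many substitutes. A single edge across the two sets of substitutes extends the structure. If there is no such edge, independent sets from the two sides can be joined.

The ingredients have precedents. The count is the supersaturation argument used for vertex substitution by Alon, Pach and Solymosi~\cite{APS} and for blowups by Fox and He~\cite[Proposition 6.2]{FH}, applied here to two vertices at once. Repeatedly joining independent sets across a pair goes back to Erd\H{o}s and Hajnal~\cite{EH89}. Allowing bicones to face either way, which accounts for the exponent, is an idea of~\cite{HNPV}, and for $t=2$ our proof is close to theirs. What we add is the induction that makes every later step the same as the first.

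\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:bn}}\label{sec:proof}

We abbreviate $\{a,b,c\}$ to $abc$. The following is the recursive definition of~\cite[Definitions 2.1 and 2.2]{HNPV} written out, with the triples numbered so that $x_1y_1z_1$ is the one added last.

\begin{defn}
The \emph{iterated bicone} $H_t$ has vertices $x_i,y_i,z_i$ and edges $x_iy_iz_i$ for $1\le i\le t$, together with the edges
\[
x_jy_iz_i,\qquad x_iy_jz_i,\qquad z_jy_iz_i\qquad (1\le i<j\le t).
\]
\end{defn}

Thus, in each earlier edge $x_iy_iz_i$, the vertices $x_j$ and $z_j$ can stand in for $x_i$, and $y_j$ can stand in for $y_i$. We relax this by letting each $z_j$ choose its side.

\begin{defn}
A \emph{tower of height $s$} in a 3-graph $G$ is a sequence $(x_1,y_1,z_1,\dots,x_s,y_s,z_s)$ of distinct vertices such that
\begin{enumerate}
\item[(i)] $x_jy_iz_i$ and $x_iy_jz_i$ are edges whenever $1\le i\le j\le s$;
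\item[(ii)] every index $j\le s$ is \emph{left}, meaning that $z_jy_iz_i$ is an edge for all $i<j$, or \emph{right}, meaning that $x_iz_jz_i$ is an edge for all $i<j$.
\end{enumerate}
\end{defn}

A tower of height $1$ is an ordered edge. Any $t$ left indices of a tower give a copy of $H_t$, and so do any $t$ right indices, after exchanging the letters $x$ and $y$. The index $1$ is both left and right, and among any $2t-3$ further indices some $t-1$ are of the same kind. Therefore, for $t\ge 2$,
\begin{equation}\label{eq:contains}
\text{every tower of height $2t-2$ contains a copy of $H_t$.}
\end{equation}

Both theorems follow from the next lemma.

\begin{lem}\label{lem:key}
Let $s,m,M$ be positive integers, and let $G$ be a 3-graph on $N=5mM^{3s}$ vertices in which every set of $M$ vertices contains a tower of height $s$. Then $G$ contains a tower of height $s+1$ or a separated pair of $m$-sets.
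\end{lem}

\begin{proof}
Put $k=3s$. A uniformly random $M$-set always contains a tower of height $s$, and it contains any given one with probability at most $(M/N)^k$. So there are at least $(N/M)^k=5mN^{k-1}$ towers of height $s$.

Call a vertex $v$ outside a tower a \emph{substitute} for an entry $u$ if writing $v$ in place of $u$ again gives a tower. At most $2mN^{k-1}$ towers have fewer than $2m$ substitutes for $x_s$, because the other $k-1$ entries of such a tower can be completed in at most $2m$ ways. The same holds for $y_s$. Hence in some tower $T$, both $x_s$ and $y_s$ have at least $2m$ substitutes. Choose disjoint $m$-sets $X$ and $Y$ of substitutes for $x_s$ and $y_s$, respectively.

By (i) with $j=s$,
\begin{equation}\label{eq:subs}
vy_iz_i\in E(G)\quad\text{and}\quad x_iwz_i\in E(G)\qquad\text{for all $v\in X$, $w\in Y$ and $i\le s$.}
\end{equation}
If $X$ and $Y$ are not separated, there is an edge $x_{s+1}y_{s+1}z_{s+1}$ with $x_{s+1}\in X$, $y_{s+1}\in Y$ and $z_{s+1}\in X\cup Y$. By \eqref{eq:subs}, appending it to $T$ gives a tower of height $s+1$, in which the index $s+1$ is left if $z_{s+1}\in X$ and right if $z_{s+1}\in Y$.
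\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bn}]
Let $N_1=2n$ and $N_{s+1}=5nN_s^{3s}$. Every 3-graph on $N_s$ vertices with no separated pair of $n$-sets contains a tower of height $s$. Indeed, for $s=1$ it must have an edge, and the inductive step is Lemma~\ref{lem:key} with $m=n$ and $M=N_s$. By \eqref{eq:contains}, we get $r(H_t,B_n)\le N_{2t-2}=n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_s(n)$ be the least $N$ such that every 3-graph on $N$ vertices contains a tower of height $s$ or an independent set of size $n$. It is finite by Ramsey's theorem and nondecreasing in $n$, with $R_1(n)=n$ and $R_s(1)=1$. We claim that
\begin{equation}\label{eq:rec}
R_{s+1}(2n)\le 5\,R_{s+1}(n)\,R_s(2n)^{3s}.
\end{equation}
Suppose that a 3-graph with this many vertices has no tower of height $s+1$ and no independent set of size $2n$. Lemma~\ref{lem:key} applies with $m=R_{s+1}(n)$ and $M=R_s(2n)$, and gives a separated pair of $m$-sets. Each of the two contains an independent set of size $n$. The union of these is independent and has size $2n$, a contradiction.

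Let $n\ge2$ and $\ell=\lceil\log n\rceil$. Applying \eqref{eq:rec} $\ell$ times gives
\[
\log R_{s+1}(2^\ell)\le \ell\bigl(\log 5+3s\log R_s(2^\ell)\bigr).
\]
Since $\log R_1(2^\ell)=\ell$, it follows by induction that $\log R_s(2^\ell)=O(\ell^s)$ for each fixed $s$. By \eqref{eq:contains},
\[
r(H_t,n)\le R_{2t-2}(2^\ell)\le 2^{O(\log^{2t-2}n)}=n^{O(\log^{2t-3}n)}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

The count in Lemma~\ref{lem:key} uses nothing about the shape of a tower, so it applies to other 3-graphs as well. Let $\cF$ be a nonempty finite family of 3-graphs on $k$ vertices, each with two marked vertices $p,q$ that lie in no common edge. To \emph{extend} a member of $\cF$, add a new vertex $z$ that is a clone of $p$ or of $q$, and then add the edge $pqz$. Here a clone of $p$ forms an edge with exactly those pairs that form an edge with $p$. Let $\cF^+$ consist of both extensions of every member of $\cF$. Write $r(\cF,n)$ for the least number of vertices that forces some member of $\cF$ or an independent set of size $n$.

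\begin{thm}\label{thm:general}
If $r(\cF,n)\le 2^{O(\log^s n)}$ for some $s\ge1$, then $r(\cF^+,n)\le 2^{O(\log^{s+1}n)}$.
\end{thm}

\begin{proof}
Let $m=r(\cF^+,n)$, $M=r(\cF,2n)$ and $N=5|\cF|mM^k$. It suffices to show that $r(\cF^+,2n)\le N$, since this can be iterated just like \eqref{eq:rec}. Suppose that $G$ has $N$ vertices, no member of $\cF^+$ and no independent set of size $2n$.

Every $M$-set contains a member of $\cF$, so some $F\in\cF$ has at least $(N/M)^k/|\cF|=5mN^{k-1}$ embeddings in $G$. The second paragraph of the proof of Lemma~\ref{lem:key}, with embeddings of $F$ in place of towers, gives an embedding with disjoint $m$-sets $X$ and $Y$ of substitutes for $p$ and $q$. No edge of $F$ contains both $p$ and $q$, so the two can be substituted simultaneously. An edge inside $X\cup Y$ meeting both sets would therefore complete an extension of $F$. Thus $X$ and $Y$ are separated. Each contains an independent set of size $n$, and their union gives a contradiction.
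\end{proof}

We have not compared the 3-graphs covered by Theorem~\ref{thm:general} with the forward-doubleable class of~\cite{CHNP}, but the principal example of that paper is among them.

\begin{cor}[\cite{CHNP}]
The Fano plane $F$ satisfies $r(F,n)\le 2^{\log^{O(1)}n}$.
\end{cor}

\begin{proof}
Let $P$ be the 3-graph on nine vertices formed by three disjoint edges and all triples that meet each of them. Any five of its vertices contain an edge. Let $Q$ be a disjoint copy of $P$. Then $P\cup Q$ is iterated tripartite, so $r(P\cup Q,n)\le n^{O(1)}$ by~\cite{EH72}.

Starting from $\{P\cup Q\}$, apply Theorem~\ref{thm:general} once for each of the $81$ pairs $(p,q)\in V(P)\times V(Q)$. This is allowed, because the marked pair is the only pair of old vertices that an extension newly places in a common edge. The resulting family has Ramsey number at most $2^{O(\log^{82}n)}$.

In any member of this family, we may assume by symmetry that at least $41$ of the steps cloned the vertex of $P$. Five of these steps involve the same $q\in V(Q)$. So $P$ has an edge $abc$ whose vertices have clones $a',b',c'$ with $qaa'$, $qbb'$ and $qcc'$ all edges. The successive clonings also make $ab'c'$, $a'bc'$ and $a'b'c$ edges. These seven edges form a Fano plane.
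\end{proof}

Finally, each level of a tower costs a factor of $\log n$ in the exponent, and \eqref{eq:contains} discards almost half of the levels. Theorem~\ref{thm:lower} shows that the result is sharp for $t=2$. We do not know whether it is sharp for any larger $t$.

\begin{prob}
For $t\ge3$, what is the infimum of the numbers $c$ for which $r(H_t,n)\le n^{O(\log^c n)}$?
\end{prob}

\end{document}
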